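\documentclass[12pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\Sp}{\mathbb{S}^2}
\newcommand{\DD}{\mathbb{D}}

\title{Existence of Infinite Ideal Polyhedra in Hyperbolic 3-Space via an Area Comparison}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Ge, Hua, Yu and Zhou used a combinatorial Ricci flow to give conditions for the existence of an infinite ideal polyhedron with prescribed dihedral angles. We give a short self-contained proof of their theorem, including the convexity of the polyhedron, which previously required a ring lemma. The polyhedron is a limit of finite circle patterns. If some vertices collide in the limit, then the edges leaving them carry disjoint circular sectors, and comparing areas shows that their angles sum to at most $2\pi$. The hypotheses exclude this. The same argument reproves the more general existence theorem of Ge, Yu and Zhou.
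\end{abstract}
\tableofcontents

\section{Introduction}
\setcounter{theorem}{-1}

This paper concerns the construction of convex ideal polyhedra in $\mathbb{H}^3$ with infinitely many faces and prescribed dihedral angles.

For finite polyhedra the problem goes back to Steiner, and it was solved by Rivin \cite{Ri96}. Let $\cD=(V,E,F)$ be a cellular decomposition of a surface. We always assume that $\cD$ is \emph{polyhedral}, as the boundary of a convex polyhedron must be: each face is an embedded closed polygon with at least three sides, and two faces meet in an edge, in a vertex, or not at all. A \emph{cocycle} is the set of edges crossed by a simple cycle of the dual graph. For $W\subset V$, the \emph{cut} $\delta W$ is the set of edges with exactly one endpoint in $W$. Given exterior angles $\Theta\in(0,\pi)^E$, we write $\Phi_e=\pi-\Theta_e$ for the interior angles, and $\Theta(J)$, $\Phi(J)$ for their sums over $J\subset E$.

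\begin{theorem}[Rivin]\label{riv}
A finite decomposition of the sphere is realized by a convex ideal polyhedron with exterior dihedral angles $\Theta$ if and only if $\Theta(\delta\{v\})=2\pi$ for every vertex $v$ and $\Theta(\gamma)>2\pi$ for every other cocycle $\gamma$.
\end{theorem}

Rivin asked for an extension to infinitely many vertices, and he studied the related singular Euclidean structures in \cite{Ri03}. From now on $\cD$ is a locally finite decomposition of the plane, that is, of the sphere minus a point or a closed disk. An \emph{infinite ideal polyhedron (IIP) realizing $(\cD,\Theta)$} is the closed convex hull $P$ of a set $Z=\{z_v\}_{v\in V}$ of distinct isolated points of $\Sp=\partial\mathbb{H}^3$, such that the faces and edges of $P$ ending at points of $Z$ are exactly those spanned by the faces and edges of $\cD$, and the exterior dihedral angles are $\Theta_e$.

Ge, Hua, Yu and Zhou \cite{GHYZ} gave the following answer. Fix a vertex $v_\infty$, and let $F_\infty$ be the set of faces containing it. Write $f\sim f'$ when two faces share an edge $[f,f']$. For $r\in(0,\infty)^{F\setminus F_\infty}$, let $\vartheta_{ff'}(r)$ be the angle opposite $r_{f'}$ in the Euclidean triangle whose sides $r_f,r_{f'}$ enclose the angle $\Theta_{[f,f']}$. For $f\notin F_\infty$ put
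\[
K_f(r)=2\pi-\sum_{f'\sim f,\ f'\notin F_\infty}2\vartheta_{ff'}(r),
\qquad
\hat K_f=\sum_{f'\sim f,\ f'\in F_\infty}2\Phi_{[f,f']}.
\]

\begin{theorem}[Existence of IIP]\label{iip}
Suppose that
\begin{itemize}
\item[(1)] $\epsilon<\Theta_e<\pi-\epsilon$ for some $\epsilon>0$ and all $e\in E$;
\item[(2)] $\Theta(\delta\{v\})=2\pi$ for all $v\in V$;
\item[(3)] $\sum_{f'\sim f,\ f'\notin F_\infty}\Phi_{[f,f']}+\hat K_f\geq 2\pi$ for all $f\notin F_\infty$;
\item[(4)] $K(r)\geq\hat K$ for some $r\in(0,\infty)^{F\setminus F_\infty}$.
\end{itemize}
Then $(\cD,\Theta)$ is realized by an IIP.
\end{theorem}

As in \cite[Definition 4.4]{GHYZ}, an IIP is \emph{half-infinite (HIIP)} if the limit points of $Z$ form a circle bounding one further face $f_\infty$. Let $\partial f$ denote the set of edges of a face $f\in F$.

\begin{theorem}[Existence of HIIP]\label{hiip}
Suppose that $\Theta(\delta\{v\})=2\pi$ for all $v\in V$, and that for some $c>0$,
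\begin{equation}\label{char}
\Phi(\partial f)\geq 2\pi+c\,|\partial f|\qquad\text{for all } f\in F.
\end{equation}
Then $(\cD,\Theta)$ is realized by an IIP. If $\inf_e\Theta_e>0$, it is realized by an HIIP.
\end{theorem}

We deduce Theorem \ref{iip} from a statement with no uniform bounds.

\begin{theorem}[Existence under a cut condition]\label{cut}
The pair $(\cD,\Theta)$ is realized by an IIP if
\begin{itemize}
\item[\textup{(C1)}] $\Theta(\delta\{v\})=2\pi$ for all $v\in V$;
\item[\textup{(C2)}] $\Theta(\delta W)>2\pi$ whenever $W$ and $V\setminus W$ both have at least two vertices.
\end{itemize}
\end{theorem}

Infinite cuts are allowed in (C2). When $\inf_e\Theta_e>0$, Rivin's conditions imply (C2) by Lemma \ref{comb}, so Theorem \ref{cut} contains the existence theorem of Ge, Yu and Zhou \cite[Theorem 1.2]{GYZ}.

\begin{remark}\label{reading}
The statements printed in the introduction of \cite{GHYZ} need some corrections. We take $K_f$, $\hat K_f$, condition (3) and the sign of $c$ from the results on which they are based, \cite[Theorems 4.1 and 1.10]{GHYZ}, where the angles are the interior ones. We also give every edge the weight $2$ in $K_f$, require one end, and add $\inf_e\Theta_e>0$ in the last sentence of Theorem \ref{hiip}. The examples in Section \ref{examples} show that the uncorrected statements are false. That section also shows that Rivin's conditions are necessary. So, under (1), Theorem \ref{cut} implies every valid version of Theorem \ref{iip} for decompositions of the plane.
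\end{remark}

The approach of \cite{GHYZ} is to construct a combinatorial Ricci flow on an infinite graph and to prove its convergence by a parabolic maximum principle. The limiting circle pattern may overlap itself, and then it does not define a convex polyhedron \cite[Remark 4.3]{GHYZ}. Convex polyhedra were obtained in \cite{GYZ}, the closest earlier work. There finite patterns come from a variational principle. Their degeneration is excluded by a ring lemma in the spirit of Rodin--Sullivan \cite{RS87}, proved through pointed Gromov--Hausdorff limits of patterns and a reduction of graphs along faces.

We also take a limit of finite patterns, but we never estimate ratios of radii. We consider instead the set of all vertices that converge to a given point, and bound the weight of its cut by one area comparison. This step, in Section \ref{limit}, is the main simplification. The other ingredients are classical, and we include their proofs. The gluing of triangles is Thurston's \cite{Th}. Solving for the radii by Perron's method follows Beardon--Stephenson \cite{BeSt} and Bowers \cite{Bow}; see \cite{LHQS} for ideal patterns. Condition (C3) below and its relation to cocycles appear in Rivin \cite{Ri03} and Bobenko--Springborn \cite{BS04}. The empty disk property is Delaunay's \cite{Del}, and the principle that degeneration produces a cocycle of weight $2\pi$ is familiar from the finite theory \cite{Ri96}. No result of these papers is used to prove Theorems \ref{iip}--\ref{cut}. We do not treat the theorems of \cite{GHYZ} about the flow itself.

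The paper is arranged as follows. Section \ref{prelim} collects facts about cuts, patterns and triangles. Section \ref{patterns} constructs the circle patterns. Section \ref{polyhedra} turns them into polyhedra and proves the three theorems. Sections \ref{disk}, \ref{half} and \ref{examples} are not needed for Theorem \ref{iip}.

\section{Definitions and preliminaries}\label{prelim}

\subsection{Cocycles and cuts}

A face has an even number of edges in any cut, so every finite nonempty cut contains a cocycle. Moreover, every finite set of vertices lies inside a cocycle. Indeed, enlarge it to a finite connected set and add the finite components of the complement. Since the plane has one end, both sides of the resulting cut are connected. The cut is therefore minimal, and hence a cocycle.

Let $\gamma$ be a cocycle. The corresponding dual cycle bounds a closed disk $X$. We denote by
\begin{itemize}
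\item $W$ the set of vertices in $X$, so that $\gamma=\delta W$;
\item $I$ the set of edges with both endpoints in $W$;
\item $S$ and $S'$ the sets of faces whose dual points lie in the interior and on the boundary of $X$, respectively.
\end{itemize}
The faces meeting $W$ are those of $S\cup S'$, we have $|S'|=|\gamma|$, and all edges of faces in $S$ belong to $I$. Euler's formula for $X$ reads $|W|-|I|+|S|=1$. Summing (C1) over $W$ gives $2\pi|W|=2\Theta(I)+\Theta(\gamma)$. Hence, under (C1),
\begin{equation}\label{euler}
\Theta(\gamma)=2\pi+2\bigl(\Phi(I)-\pi|S|\bigr).
\end{equation}
For a set $T$ of faces, let $E(T)$ be the set of their edges. We shall use the condition
\begin{itemize}
\item[(C3)] $\Phi(E(T))>\pi|T|$ for every finite nonempty $T\subset F$.
\end{itemize}

\begin{lemma}\label{comb}
Assume \textup{(C1)}.
\begin{itemize}
\item[(a)] If $\inf_e\Theta_e>0$ and $\Theta(\gamma)>2\pi$ for every cocycle $\gamma$ enclosing at least two vertices, then \textup{(C2)} holds.
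\item[(b)] \textup{(C2)} implies \textup{(C3)}.
\end{itemize}
\end{lemma}

\begin{proof}
(a) A nonempty cut $\delta W$ of weight at most $2\pi$ is finite, so it contains a cocycle. This cocycle must be some $\delta\{v\}$, and it uses up the whole weight. Thus $\delta W=\delta\{v\}$. As the graph is connected, $W$ or its complement is $\{v\}$.

(b) Both sides of (C3) are additive over the components of the graph formed by $E(T)$. So assume that this graph is connected, and let $W$ be its vertex set. By (C1) and (C2),
\[
2\Theta(E(T))\leq 2\pi|W|-\Theta(\delta W)<2\pi(|W|-1).
\]
Hence $\Phi(E(T))>\pi(|E(T)|-|W|+1)$. The last factor is the number of bounded regions of the graph, which is at least $|T|$.
\end{proof}

\subsection{Ideal circle patterns}

\begin{definition}\label{pattern}
A \emph{pattern} on $W\subset V$ consists of distinct points $z_v\in\Sp$ for $v\in W$, and open round disks $D_f\subset\Sp$ for the faces $f$ meeting $W$, such that:
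\begin{itemize}
\item[(P1)] no $z_v$ lies in any $D_f$, and $z_v\in\partial D_f$ whenever $v\in f$;
\item[(P2)] as $f$ runs counterclockwise through the faces around $v\in W$, the inward normal of $D_f$ at $z_v$ turns counterclockwise by $\Theta_e$ when the edge $e$ is crossed.
\end{itemize}
\end{definition}

M\"obius transformations take patterns to patterns. Properties (P1) and (P2) pass to limits, provided that the limiting spherical radii lie in $(0,\pi)$.

\subsection{Geometry of a hyperbolic triangle}

Consider the hyperbolic triangle whose sides $a,b$ enclose the angle $\Theta_e$. Let $\theta_e(a,b)$ be the angle opposite $b$.

\begin{lemma}\label{tri}
The function $\theta_e$ is continuous, and:
\begin{itemize}
\item[(i)] $\theta_e(a,b)$ increases with $b$;
\item[(ii)] $\theta_e(a,b)\to0$ as $a\to\infty$, uniformly in $b$;
\item[(iii)] $\theta_e(a,b)\to\Phi_e$ as $a\to0$ and $b\to b_0>0$;
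\item[(iv)] $0<\Phi_e-\theta_e(a,b)-\theta_e(b,a)\leq\pi(\cosh\max\{a,b\}-1)$.
\end{itemize}
\end{lemma}

\begin{proof}
Continuity and (i)--(iii) are read off from the cotangent formula
\[
\sin\Theta_e\,\cot\theta_e(a,b)=\sinh a\coth b-\cosh a\cos\Theta_e ,
\]
using $\coth b>1$ for (ii). The middle term of (iv) is the area of the triangle, which lies in a half-disk of radius $\max\{a,b\}$.
\end{proof}

\section{Existence of infinite ideal circle patterns}\label{patterns}

\subsection{Finite patterns}

We regard the Poincar\'e disk $\DD$ as a subset of $\Sp$, so that hyperbolic disks are round disks.

\begin{proposition}\label{finite}
Assume \textup{(C1)} and \textup{(C3)}. Then there is a pattern on the set $W$ of vertices inside any cocycle $\gamma$.
\end{proposition}

\begin{proof}
Use the notation $X,I,S,S'$ above. Triangulate $X$ by joining each $v\in W$ to the dual points of the faces around it. There is one triangle $\Delta_{v,e}$ for each $v\in W$ and each edge $e=[f,f']$ at $v$. Given positive numbers $r_f$ for $f\in S\cup S'$, make $\Delta_{v,e}$ a hyperbolic triangle with sides $r_f,r_{f'}$ enclosing the angle $\Theta_e$ at $v$. The two triangles of an edge in $I$ are mirror images, so the triangles glue to a metric on $X$. By (C1) it is smooth at $W$. Let $A_f(r)$ be the total angle at the dual point of $f$. For $f\in S$,
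\[
A_f(r)=\sum_{f'\sim f}2\theta_{[f,f']}(r_f,r_{f'}).
\]

\emph{Step I: the radii.} By Lemma \ref{tri}(ii), choose $R$ such that $A_f(r)<\pi$ whenever $r_f=R$. Put
\[
\mathcal{K}=\bigl\{r\in(0,R]^{S\cup S'}:\ r_f=R\text{ for }f\in S',\ \ A_f(r)\leq2\pi\text{ for }f\in S\bigr\}.
\]
This set contains the constant $R$, and it is compact. Otherwise some sequence $r^k\in\mathcal{K}$ has a limit that vanishes exactly on a nonempty set $T\subset S$. Then Lemma \ref{tri}(iii) and (iv) give
\[
2\pi|T|\geq\sum_{f\in T}A_f(r^k)\longrightarrow2\Phi(E(T)),
\]
contrary to (C3).

Let $r$ minimize $\sum_f r_f$ on $\mathcal{K}$. If $A_f(r)<2\pi$ for some $f\in S$, we could decrease $r_f$ slightly and remain in $\mathcal{K}$, by Lemma \ref{tri}(i). Therefore
\begin{equation}\label{flat}
A_f(r)=2\pi\ \text{ for } f\in S,\qquad A_f(r)<\pi\ \text{ for } f\in S'.
\end{equation}

\emph{Step II: the pattern.} By \eqref{flat}, $X$ is a simply connected hyperbolic surface with locally convex boundary. A shortest path in $X$ has no corners, so it develops onto a geodesic segment of the same length. Thus the developing map preserves distances, and we may regard $X$ as a convex polygon in $\DD$. Let $z_v$ and $c_f$ be the positions of $v$ and of the dual point of $f$. Let $D_f$ be the hyperbolic disk with center $c_f$ and radius $r_f$. Then the points $z_v$ are distinct, (P2) holds, and $z_v\in\partial D_f$ for $v\in f$.

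Finally, define $\rho(x)=d(x,z_v)$ for $x\in\Delta_{v,e}$. By the mirror symmetry, $\rho$ is a well-defined continuous function on $X$. It is $1$-Lipschitz on each triangle, and hence on $X$. So for every $w\in W$,
\[
d(c_f,z_w)\geq\rho(c_f)-\rho(z_w)=r_f .
\]
That is, $z_w\notin D_f$.
\end{proof}

\subsection{Convergence on the sphere}\label{limit}

\begin{proposition}\label{main}
Assume \textup{(C1)} and \textup{(C2)}. Then there is a pattern on $V$.
\end{proposition}

\begin{proof}
By Lemma \ref{comb}(b) and Proposition \ref{finite}, there are patterns $(z^n_v,D^n_f)$ on finite sets $W_n$ increasing to $V$. Apply M\"obius transformations so that three chosen vertices sit at three fixed points. In this proof all centers, lengths and areas are spherical. Let $c^n_f$ and $s^n_f\in(0,\pi)$ be the center and radius of $D^n_f$. Along a diagonal subsequence,
\[
z^n_v\to z_v,\qquad c^n_f\to c_f,\qquad s^n_f\to s_f
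\]
for all $v$ and $f$. We have $s_f<\pi$, because $D^n_f$ omits the three fixed points. We have $s_f>0$ as soon as two vertices of $f$ have different limits. It therefore suffices to show that the points $z_v$ are distinct.

Fix $p\in\Sp$, let $W=\{v:z_v=p\}$, and let $J$ be a finite subset of $\delta W$. For $e=[f,f']\in J$ with endpoint $v\in W$, consider the spherical triangle $\Delta^n_e$ with apex $z^n_v$ and other corners $c^n_f,c^n_{f'}$. Its apex angle is $\Theta_e$. The endpoints of $e$ have different limits, so its legs converge to $s_f,s_{f'}\in(0,\pi)$. Hence there is $\eta\in(0,1)$ such that, for all large $n$ and all $e\in J$, the triangle $\Delta^n_e$ contains the circular sector of radius $\eta$ and angle $\Theta_e$ at its apex.

These triangles have disjoint interiors. For triangles with the same apex, this follows from (P2) and (C1). For different apices, consider the Voronoi cells
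\[
U^n_v=\{x\in\Sp: d(x,z^n_v)\leq d(x,z^n_w)\text{ for all }w\in W_n\}.
\]
They are intersections of hemispheres and have disjoint interiors. By (P1), $U^n_v$ contains all three corners of $\Delta^n_e$, so it contains $\Delta^n_e$.

All the sectors lie within distance $\eta+o(1)$ of $p$. Comparing areas and letting $n\to\infty$, we get
\[
\Theta(J)\,(1-\cos\eta)\leq2\pi\,(1-\cos\eta).
\]
Since $J$ is arbitrary, $\Theta(\delta W)\leq2\pi$. The complement of $W$ contains at least two of the three chosen vertices. By (C2), $W$ has at most one element.
\end{proof}

\subsection{Convergence in the hyperbolic plane}\label{disk}

\begin{proposition}\label{hyp}
Assume \textup{(C1)} and \eqref{char}. Then there is a pattern on $V$ in $\DD$. If $\inf_e\Theta_e>0$, the set of limit points of its vertices is $\partial\DD$.
\end{proposition}

\begin{proof}
Condition (C3) holds, since $2\Phi(E(T))\geq\sum_{f\in T}\Phi(\partial f)>2\pi|T|$. Take the patterns constructed in Proposition \ref{finite} on sets $W_n$ increasing to $V$, with $S\neq\emptyset$. All lengths are now hyperbolic.

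The radii on $S'$ are maximal, so the smallest radius $s$ is attained at some $f\in S$. By \eqref{flat}, Lemma \ref{tri}(i), (iv) and \eqref{char},
\[
2\pi\geq\sum_{e\in\partial f}2\theta_e(s,s)\geq2\pi+|\partial f|\bigl(c-\pi(\cosh s-1)\bigr).
\]
Thus all radii are at least $t=\operatorname{arccosh}(1+c/\pi)$. By \eqref{flat} and Lemma \ref{tri}(ii), the radius of each fixed face is also bounded above for large $n$. Place one vertex at the origin. Along a subsequence, all radii converge and all vertices and centers converge in $\DD$. The limiting triangles $\Delta_{v,e}$ are nondegenerate and have disjoint interiors. Those at $v$ form a compact neighborhood $U_v$ of $z_v$. So the points $z_v$ are distinct, and we have a pattern on $V$.

Suppose now that $\Theta\geq\epsilon>0$. The smallest angle at any vertex lies in $[\epsilon,2\pi/3]$. Hence the sets $U_v$ contain triangles of area bounded below, with apex $z_v$ and legs $t$. These are disjoint, so $Z=\{z_v\}$ has no limit point in $\DD$.

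Suppose that some $\xi\in\partial\DD$ is not a limit point either. Then each horodisk at $\xi$ contains only finitely many points of $Z$. So some open horodisk $H$ at $\xi$ misses $Z$ and has a point $z_v$ on its boundary. The ray from $z_v$ to $\xi$ leaves $U_v$ at a point $y$ on the base of some $\Delta_{v,e}$. If $w$ is the other endpoint of $e$, then $d(y,z_w)=d(y,z_v)$ by the mirror symmetry. The circle through $z_v$ with center $y$ lies in $H\cup\{z_v\}$. Hence $z_w\in H$, a contradiction.
\end{proof}

\section{Ideal hyperbolic polyhedra}\label{polyhedra}

\subsection{From patterns to polyhedra}

\begin{lemma}\label{corr}
Assume \textup{(C1)}. Given a pattern on $V$, the closed convex hull $P$ of $Z=\{z_v\}$ is an IIP realizing $(\cD,\Theta)$.
\end{lemma}

\begin{proof}
Work first in the Klein model. By (P1), the plane $\Pi_f$ of the circle $\partial D_f$ supports $P$. If $e=[f,f']$ has endpoints $v,w$, then by (P2) the planes $\Pi_f$ and $\Pi_{f'}$ meet along the chord $z_vz_w$ at exterior dihedral angle $\Theta_e\in(0,\pi)$. So this chord is an edge of $P$, and a side of the planar convex set $P\cap\Pi_f$. The sides arising from $\partial f$ form a simple closed curve, and hence make up the whole boundary of $P\cap\Pi_f$. Thus $P\cap\Pi_f$ is the ideal polygon spanned by $f$.

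Now put $z_v=\infty$ in the upper half-space model. The disks $D_f$ with $v\in f$ become half-planes whose normals turn once around, in steps less than $\pi$. The complement $Q$ of their union is therefore a bounded convex polygon. It contains $Z\setminus\{z_v\}$, so $z_v$ is isolated. The neighbors of $z_v$ lie in $Q$, at the intersections of consecutive boundary lines, so they are exactly the corners of $Q$. Hence $P$ agrees with the vertical prism over $Q$ above some height. In particular, $P$ has no further faces or edges at $z_v$.
\end{proof}

\subsection{Infinite ideal polyhedra}

\begin{proof}[Proof of Theorem \ref{cut}]
Combine Proposition \ref{main} and Lemma \ref{corr}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{iip}]
By Theorem \ref{cut} and Lemma \ref{comb}(a), it suffices to show that $\Theta(\gamma)>2\pi$ for every cocycle $\gamma=\delta W$ enclosing at least two vertices.

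Put $B_f(r)=2\pi-K_f(r)+\hat K_f$. Since $2\vartheta_{ff'}=\Phi_{[f,f']}$ for equal radii, (3) says that $B_f(\mathbf{1})\geq2\pi$. Condition (4) says that $B_f(r)\leq2\pi$ for some $r$.

Let $T\subset F\setminus F_\infty$ be finite and nonempty. Let $E_0(T)$ consist of those edges of $E(T)$ whose two faces lie in $T\cup F_\infty$. For any radii, an edge $e\in E_0(T)$ contributes exactly $2\Phi_e$ to $\sum_{f\in T}B_f$. Any other edge $e\in E(T)$ contributes an amount strictly between $0$ and $2\Phi_e$. Such an edge exists: the faces of $F_\infty$ form a closed disk, so the infinitely many other faces are connected through edges. Using the radii $r$ for the first inequality and $\mathbf{1}$ for the second, we obtain
\begin{equation}\label{sandwich}
\Phi(E_0(T))<\pi|T|<\Phi(E(T)).
\end{equation}

\emph{Case 1: $v_\infty\notin W$.} Then $S\cap F_\infty=\emptyset$ and $E(S)\subset I$. So $\Phi(I)>\pi|S|$, by \eqref{sandwich} if $S\neq\emptyset$, and because $I\neq\emptyset$ otherwise. Now \eqref{euler} gives $\Theta(\gamma)>2\pi$.

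\emph{Case 2: $v_\infty\in W$.} Let $m=|F_\infty|$ and $T=(S\cup S')\setminus F_\infty$, so that $|T|=|S|+|\gamma|-m$. This set is nonempty, since only $v_\infty$ is surrounded by faces of $F_\infty$. An edge between two faces of $F_\infty$ ends at $v_\infty$. Therefore $E_0(T)$ contains $(I\cup\gamma)\setminus\delta\{v_\infty\}$. As $\Phi(\delta\{v_\infty\})=\pi m-2\pi$, \eqref{sandwich} gives
\[
\Phi(I)+\Phi(\gamma)-\pi m+2\pi<\pi(|S|+|\gamma|-m),
\]
that is, $\Phi(I)-\pi|S|+2\pi<\Theta(\gamma)$. By \eqref{euler}, the left side equals $\frac12\Theta(\gamma)+\pi$. Again $\Theta(\gamma)>2\pi$.
\end{proof}

\subsection{Half-infinite ideal polyhedra}\label{half}

\begin{proof}[Proof of Theorem \ref{hiip}]
Proposition \ref{hyp} and Lemma \ref{corr} give an IIP $P$ with $Z\subset\DD$. If $\inf_e\Theta_e>0$, then $\overline Z=Z\cup\partial\DD$. So the plane spanned by $\partial\DD$ supports $P$ and is a face $f_\infty$ of it. Each face of $P$ is the convex hull of points of $\overline Z$. Hence every other face has a vertex in $Z$, and so comes from $\cD$.
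\end{proof}

\subsection{Examples concerning the hypotheses}\label{examples}

This subsection justifies Remark \ref{reading}. First, Rivin's conditions are necessary for an IIP. Given a cocycle $\gamma$, take the convex hull of the vertices of the faces on $\gamma$. This is a finite ideal polyhedron in which those faces and the edges of $\gamma$ persist with the same angles, so Theorem \ref{riv} applies to $\gamma$.

\begin{example}\label{grid}
The square grid with $\Theta\equiv\pi/2$ satisfies (1)--(4). For (4), take $r_f=10^{-d(f)}$, where $d(f)$ is the distance to $F_\infty$ in the dual graph. Then $B_f(r)\leq\frac{3\pi}{2}+4\arctan\frac1{10}<2\pi$ in the two rows and two columns through $F_\infty$, and $B_f(r)=2\pi$ elsewhere.

In each of the following variants one vertex of the grid is replaced by several. Its four edges then form a cocycle of weight $2\pi$ that does not surround a single vertex, so no polyhedron exists.

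(a) \emph{Condition (4).} Replace a vertex by a $4$-cycle joined to a new central vertex $v_\infty$, with all angles $\pi/2$. Conditions (1)--(3) hold. The introduction of \cite{GHYZ} defines $K_f$ as $\sum\alpha\,\vartheta_{ff'}$, where $\alpha=1$ if $f$ and $f'$ both border $F_\infty$, and $\alpha=2$ otherwise. With this definition $r\equiv1$ satisfies (4), since $K_f=3\pi/2$ and $\hat K_f=\pi$ on the four pentagons bordering $F_\infty$, and $\hat K_f=0$ elsewhere. With $2\pi-\sum\alpha\,\vartheta_{ff'}$ instead, (4) is satisfied by $r=10^{-d}$, where $d$ is the distance to the pentagons.

(b) \emph{Condition (3).} Replace a neighbor of $v_\infty$ by a square $q$ with $\Phi=\pi/4$ on its sides. Then (1), (2) and (4) hold, with $r_q$ small and the other radii unchanged. Also $\Phi(\partial f)+\hat K_f\geq2\pi$ for all $f\notin F_\infty$, with equality at $q$. So the sum in (3) cannot be extended over all edges of $f$.

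(c) \emph{Two ends.} Choose a vertex whose four faces lie in the two rows through $F_\infty$, but not in $F_\infty$. Replace it by a half-infinite tube of squares of circumference four, with all angles $\pi/2$. Give the $k$-th ring of the tube the radius $\eta^k$. For small $\eta$, conditions (1)--(4) hold.
\end{example}

\begin{example}
The bound $\inf_e\Theta_e>0$ cannot be omitted from the last sentence of Theorem \ref{hiip}. Tile the hyperbolic plane by regular right-angled octagons. Let $(e_i)_{i\in\mathbb{Z}}$ be the consecutive edges of one geodesic of the tiling, and put $\Phi_{e_i}=2^{-|i|}$ and $x_i=\frac12(\Phi_{e_i}+\Phi_{e_{i+1}})$. On the geodesic that crosses it between $e_i$ and $e_{i+1}$, let $\Phi$ take the values $\pi-x_i,\ x_i,\ \pi-x_i,\dots$ in both directions from the crossing. Put $\Phi=\pi/2$ on all other edges. Then (C1) holds. Each face keeps at least five right angles, so \eqref{char} holds with $c=\pi/16$.

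Suppose that an HIIP with $Z\subset\DD$ and limit circle $\partial\DD$ realizes these data. Every disk $D_f$ then lies in $\DD$, so its boundary has geodesic curvature $\kappa\geq1$. It meets a chord of hyperbolic length $\ell$ at an angle $\psi$ with $\sin\psi=\kappa\tanh(\ell/2)$. The two such angles at an edge $e$ sum to $\Phi_e$, so $\tanh(\ell_e/2)\leq\Phi_e/2$. The path $(e_i)$ therefore has finite length, and its vertices accumulate inside $\DD$. This is a contradiction.
\end{example}

\end{document}
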